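\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\intj}{int}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Lagrangian controllability of a 3D perfect fluid]{A short proof of the approximate Lagrangian controllability of a 3D perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glass and Horsin proved that a boundary control of the three-dimensional Euler equation can drive a smooth ball of fluid arbitrarily close to any other one of the same volume. We give a short proof of their theorem. Each solenoidal Fourier mode is the Lie bracket of two explicit harmonic gradients, so that rapidly oscillating potential flows can imitate any incompressible motion of the ball. The initial velocity is then taken into account by Weber's formula and the contraction principle. The proof needs no analytic approximation of surfaces, no elliptic problem on a moving domain, and no description of the topology of the fluid domain.
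\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary and outward unit normal $n$, and let $\Gamma\neq\emptyset$ be relatively open in $\partial\Omega$. We study the Euler system
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\partial_t u+(u\cdot\nabla)u+\nabla p=0,\quad \dv u=0 &&\text{in } (0,T)\times\Omega,\\
&u\cdot n=0 &&\text{on } (0,T)\times(\partial\Omega\setminus\Gamma),\\
&u_{|t=0}=u_0 &&\text{in } \Omega.
\end{aligned}\right.
\end{equation}
Nothing is imposed on $\Gamma$, where the traces of the solution play the role of the control. The problem of Lagrangian controllability is to select a solution which carries a given set of particles to a given place.

The controllability of the velocity field is due to Coron \cite{Coron} in dimension two and to Glass \cite{Glass} in dimension three. The Lagrangian problem was solved, in an approximate sense, by Glass and Horsin, in \cite{GH2} for dimension two and in \cite{GH3} for dimension three. Horsin and Kavian \cite{HK} later treated the harmonic approximation step by duality, referring to \cite{GH3} for the passage to the motion of the surface. The method of \cite{GH3} is also followed in the work of Higaki, Liao and Sueur \cite{HLS} on perforated domains. Our purpose is to give a simpler proof of the main theorem of \cite{GH3}.

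\subsection{Notations and definitions}
We fix an integer $k\geq1$ and $\alpha\in(0,1)$. Smooth means $C^\infty$. The norm of $C^{j,\alpha}(\overline\Omega)$ is written $\|\cdot\|_{j,\alpha}$, and $\|f\|_{C^k(K)}$ is the supremum over $K$ of the moduli of the space derivatives of $f$ of order at most $k$. The Lie bracket of two vector fields is $[V,W]:=(V\cdot\nabla)W-(W\cdot\nabla)V$.

The flow $\phi^v_t$ of a vector field $v$ is given by $\partial_t\phi^v_t=v(t,\phi^v_t)$ and $\phi^v_0=\id$. We use its continuous dependence on $v$ in the following form. Let $v$ be smooth and compactly supported in $[0,1]\times\R^3$, let $v_j\in C([0,1];C^k(\R^3))$, and let $K$, $L$ be compact sets with $K$ in the interior of $L$. Then
\begin{equation}\label{Stab}
\sup_{t}\|v_j(t)-v(t)\|_{C^k(\phi^v_t(L))}\to0
\quad\Longrightarrow\quad
\sup_{t}\|\phi^{v_j}_t-\phi^v_t\|_{C^k(K)}\to0 .
\end{equation}
Indeed, $\phi^v_t(L)$ contains a neighborhood of $\phi^v_t(K)$ whose width is independent of $t$. For large $j$, Gronwall's lemma keeps the trajectories of $v_j$ issued from $K$ in this neighborhood and gives their convergence. One then applies it to the differentiated equations.

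\begin{definition}
A \emph{sphere} $\gamma$ in $\Omega$ is the image of a smooth embedding $\S^2\to\Omega$, and any such embedding is a \emph{parameterization} of $\gamma$. The bounded component of $\R^3\setminus\gamma$ is denoted by $\intj(\gamma)$, and its volume by $|\intj(\gamma)|$. The sphere is \emph{contractible} if it is homotopic to a point in $\Omega$.
\end{definition}

A contractible sphere satisfies $\intj(\gamma)\subset\Omega$, because it has degree $\pm1$ around each point of $\intj(\gamma)$.

\begin{definition}
We denote by $\cH$ the vector space of the functions $f\in C^\infty_c(\R^3)$ such that
\[
\Delta f=0\ \text{ in }\Omega,\qquad \partial_n f=0\ \text{ on }\partial\Omega\setminus\Gamma .
\]
An \emph{admissible potential} is a function $\theta\in C_c^\infty((0,1)\times\R^3)$ with $\theta(t,\cdot)\in\cH$ for all $t$.
\end{definition}

The values outside $\overline\Omega$ serve only to make the flows globally defined.

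\subsection{Main result}
We prove the following statement.

\begin{theorem}[Glass--Horsin \cite{GH3}]\label{Main}
Let $u_0\in C^{k,\alpha}(\overline\Omega;\R^3)$ satisfy $\dv u_0=0$ in $\Omega$ and $u_0\cdot n=0$ on $\partial\Omega\setminus\Gamma$. Let $\gamma_0$ and $\gamma_1$ be contractible spheres, isotopic in $\Omega$, with $|\intj(\gamma_0)|=|\intj(\gamma_1)|$, and let $e_0$ parameterize $\gamma_0$. Then $\gamma_1$ has a parameterization $e_1$ with the following property. For every $\eps>0$ and every sufficiently small $T>0$, system \eqref{Euler} has a solution $(u,p)\in L^\infty(0,T;C^{k,\alpha}(\overline\Omega;\R^4))$ such that
\begin{equation}\label{Goal}
\phi^u_t(\gamma_0)\subset\Omega\ \text{ for all } t\in[0,T],\qquad
\|\phi^u_T\circ e_0-e_1\|_{C^k(\S^2)}<\eps .
\end{equation}
\end{theorem}

\begin{remark}
The proof controls the individual particles, and not only the shape of the set that they occupy. They can be made to follow approximately, at all times, the flow of any smooth compactly supported solenoidal field; see \eqref{Tracking}.
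\end{remark}

We keep the three stages of \cite{GH3}. One finds a solenoidal field $X$ carrying $\gamma_0$ to $\gamma_1$, replaces it by a potential flow, and includes $u_0$ by Coron's time rescaling \cite{Coron}. The first stage is a theorem of Krygin \cite{Krygin}, which we prove for completeness by Moser's method \cite{Moser}. The simplifications concern the other two.

In the second stage, Glass and Horsin match the normal velocity of the moving surface by solving a Neumann problem inside it. To continue the solution across the surface, uniformly in time, they assume analytic data and use analytic regularity up to the boundary. Two further approximation arguments, based on theorems of Whitney and on uniform elliptic estimates, remove this assumption. We do not match velocities at all. We expand $X$ in a Fourier series, write each mode as a bracket of harmonic gradients by the identity \eqref{Key}, and produce the brackets by fast oscillations. Runge approximation is then needed only for entire harmonic functions, and follows from the duality argument of Lax and Malgrange \cite{Lax,Malgrange} (compare \cite{HK}).

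That oscillations produce brackets is classical in control theory \cite{KJ}, and is known in fluid mechanics as the Stokes drift. The harmonic exponentials in \eqref{Key} are those of Calder\'on \cite{Calderon}. The closest earlier use of these ideas is by Huang, Liu and Zhuo \cite[Section 4]{HLZ}. In order to control the velocity in the Navier--Stokes equation, they approximate a prescribed drift by averaged brackets of fields which are harmonic gradients outside the control region. Their approximation holds in $C^1$ up to the wall, and rests on a separation argument and a unique continuation theorem for two-forms. Here an interior approximation is enough, and the explicit identity gives it in every $C^k$.

In the third stage, the construction of \cite{GH3} couples the vorticity equation with a div--curl system and with equations for the components of the velocity along the cohomology of $\Omega$, and concludes by Schauder's theorem. We replace these by the single formula \eqref{DefF} and a contraction. This adapts to \eqref{Euler} Constantin's use of Weber's formula \cite{Constantin}, including his integration by parts \eqref{Swap}. A contraction in $L^2$ for that formulation on the torus appears in \cite{PR}, and transported one-forms are used for control purposes in \cite{HLZ,LLWZ}.

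Section \ref{Sec:Pot} contains the first two stages, and Section \ref{Sec:Proof} the third.

\section{Potential flows}\label{Sec:Pot}

\subsection{A solenoidal field carrying $\gamma_0$ to $\gamma_1$}

\begin{lemma}[Krygin]\label{LemX}
For $\gamma_0,\gamma_1$ as in Theorem \ref{Main}, there is $X\in C_c^\infty((0,1)\times\Omega;\R^3)$ such that $\dv X=0$ and $\phi^X_1(\gamma_0)=\gamma_1$.
\end{lemma}

\begin{proof}
By the isotopy extension theorem \cite[Chapter 8, Theorem 1.3]{Hirsch}, there is a smooth family $(\Psi_t)_{t\in[0,1]}$ of diffeomorphisms of $\R^3$, equal to the identity outside a fixed compact subset of $\Omega$, with $\Psi_0=\id$ and $\Psi_1(\gamma_0)=\gamma_1$.\footnote{Isotopies are understood to be smooth, as in \cite{GH3}, but nothing depends on this convention. A smooth sphere in $\R^3$ bounds a smooth ball \cite[Theorem 1.1]{Hatcher}, and two smooth closed balls in the connected open set $\Omega$ are always related by such a family $\Psi_t$ \cite[Chapter 8, Theorem 3.1]{Hirsch}.} We correct it so that it preserves the volume form $\mu$. If $Z$ is the field whose flow is $\Psi_t$, Cartan's formula gives
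\[
\Psi_t^*\mu-\mu=d\beta_t,\qquad \beta_t:=\int_0^t\Psi_s^*(\iota_{Z(s)}\mu)\,ds .
\]
By Stokes' formula, $\int_{\gamma_0}\beta_1=|\intj(\gamma_1)|-|\intj(\gamma_0)|=0$. The pullback of $\beta_1$ to $\gamma_0$ is therefore exact. Extend one of its primitives to a one-form $\lambda$ compactly supported in $\Omega$, and replace $\beta_t$ by $\beta_t-t\,d\lambda$. We still have $\Psi_t^*\mu-\mu=d\beta_t$ and $\beta_0=0$, and now $\beta_1$ pulls back to zero on $\gamma_0$.

For $s\in[0,1]$, consider the volume form $\mu_{t,s}:=(1-s)\mu+s\Psi_t^*\mu$. Define a field $V_{t,s}$, compactly supported in $\Omega$, by $\iota_{V_{t,s}}\mu_{t,s}=-\beta_t$, and let $\Xi_{t,s}$ be its flow in the variable $s$. Then $\partial_s(\Xi_{t,s}^*\mu_{t,s})=\Xi_{t,s}^*(d\beta_t-d\beta_t)=0$, so that $h_t:=\Psi_t\circ\Xi_{t,1}$ preserves $\mu$. Since $V_{0,s}=0$, we have $h_0=\id$. Since $V_{1,s}$ is tangent to $\gamma_0$, we have $h_1(\gamma_0)=\gamma_1$. Change the time variable so that $h_t$ is stationary near $t=0$ and $t=1$, and take $X:=(\partial_th_t)\circ h_t^{-1}$.
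\end{proof}

\subsection{Following a solenoidal flow by potential flows}
We call an open set $U$ \emph{nonseparating} if $\overline U\subset\Omega$ and $\Omega\setminus\overline U$ is connected. This subsection establishes the following result.

\begin{proposition}\label{ProPot}
Let $X\in C_c^\infty((0,1)\times\Omega;\R^3)$ be solenoidal, and let $K$ be a compact subset of a nonseparating open set $U$. For every $\eta>0$ there is an admissible potential $\theta$ such that
\[
\sup_{t\in[0,1]}\|\phi_t^{\nabla\theta}-\phi_t^X\|_{C^k(K)}<\eta .
\]
\end{proposition}

We first approximate solenoidal fields by sums of brackets, and then realize such sums by oscillations.

\subsubsection{Solenoidal fields as sums of brackets}

\begin{lemma}\label{LemRunge}
Let $U$ be nonseparating and let $h$ be harmonic in $\R^3$. Some sequence in $\cH$ converges to $h$, with all derivatives, uniformly on the compact subsets of $U$.
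\end{lemma}

\begin{proof}
By the interior estimates for harmonic functions, convergence in $L^2(U)$ suffices. So let $\varphi\in L^2(U)$, extended by zero, be orthogonal to $\cH$. We must show that it is orthogonal to $h$. Since $\cH$ contains a function equal to $1$ in $\Omega$, we have $\int\varphi=0$, and there is $z\in H^2(\Omega)$ with $\Delta z=\varphi$ in $\Omega$ and $\partial_nz=0$ on $\partial\Omega$. For every harmonic $f\in C^\infty(\overline\Omega)$, Green's formula reads
\begin{equation}\label{Green}
\int_U\varphi f\,dx=-\int_{\partial\Omega}z\,\partial_nf\,d\sigma .
\end{equation}
Solving a Neumann problem in $\Omega$ shows that every element of $C_c^\infty(\Gamma)$ with zero mean is the normal derivative of some $f\in\cH$. Hence $z$ is constant on $\Gamma$, and we may take this constant to be $0$. Both Cauchy data of $z$ now vanish on $\Gamma$. In a small ball centered on $\Gamma$, the extension of $z$ by zero is thus harmonic, and it vanishes identically since it vanishes on an open subset. As $z$ is harmonic in the connected set $\Omega\setminus\overline U$, it is zero there, and hence on $\partial\Omega$. We conclude by taking $f=h$ in \eqref{Green}.
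\end{proof}

\begin{lemma}\label{LemBrackets}
Let $L$ be a compact subset of a nonseparating open set. Every solenoidal $V\in C_c^\infty(\Omega;\R^3)$ is a limit in $C^k(L)$ of finite sums of brackets $[\nabla f,\nabla g]$ with $f,g\in\cH$.
\end{lemma}

\begin{proof}
Expand $V$ in a Fourier series on a cube containing $\overline\Omega$. The series converges with all derivatives. It has no constant term, because $V_i=\dv(x_iV)$, and each coefficient is orthogonal to its frequency, because $\dv V=0$. Thus $V$ is a limit in $C^k(L)$ of real linear combinations of the fields
\[
a\cos(2\xi\cdot x+2c),\qquad a,\xi\in\R^3,\quad a\cdot\xi=0,\quad |a|=|\xi|\neq0,\quad c\in\R .
\]
For such a field, put $s:=\xi\cdot x+c$ and $h_\pm:=e^{\pm a\cdot x}\cos s$. The functions $h_\pm$ are harmonic in $\R^3$, and
\[
\nabla h_\pm=e^{\pm a\cdot x}(\pm a\cos s-\xi\sin s),\qquad
(\nabla h_\pm\cdot\nabla)\nabla h_\mp=|\xi|^2(\pm a\cos2s+\xi\sin2s).
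\]
Subtracting, we obtain
\begin{equation}\label{Key}
[\nabla h_+,\nabla h_-]=2|\xi|^2\,a\cos(2\xi\cdot x+2c).
\end{equation}
It remains to approximate $h_\pm$ in $C^{k+2}(L)$ by elements of $\cH$, using Lemma \ref{LemRunge}. The scalar coefficients can be absorbed in $f$.
\end{proof}

\subsubsection{Brackets as drifts of oscillating flows}

\begin{lemma}\label{LemAverage}
Let $f_j,g_j\in\cH$ and $\chi_j\in C_c^\infty(0,1)$ for $1\leq j\leq N$, and set
\begin{equation}\label{DefY}
Y(t,x):=\sum_{j=1}^N\chi_j(t)^2\,[\nabla f_j,\nabla g_j](x).
\end{equation}
There are admissible potentials $\theta_\delta$ such that $\sup_t\|\phi_t^{\nabla\theta_\delta}-\phi_t^Y\|_{C^k(\R^3)}\to0$ as $\delta\to0^+$.
\end{lemma}

\begin{proof}
Introduce a fast time $\tau$ and set
\[
\Theta(t,\tau,x):=\sum_{j=1}^N\sqrt{2/j}\;\chi_j(t)\big(f_j(x)\cos j\tau+g_j(x)\sin j\tau\big),\qquad W:=\nabla\Theta .
\]
On functions of $(t,\tau,x)$, the subscripts $t$ and $\tau$ denote partial derivatives. By the orthogonality of the trigonometric system, the mean of $(W_\tau\cdot\nabla)W$ over $\tau\in[0,2\pi]$ equals $-Y$. Hence
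\[
R(t,\tau,x):=\int_0^\tau\big((W_\tau\cdot\nabla)W+Y\big)\,d\tau'
\]
is periodic in $\tau$. In particular $W$ and $R$ are bounded, with all their derivatives. From now on we evaluate these functions at $\tau=t/\delta^2$, and we define
\[
\theta_\delta:=\delta^{-1}\Theta_\tau,\qquad G(t,x):=x-\delta W+\delta^2R .
\]
The potential $\theta_\delta$ is admissible. We compute
\begin{align*}
\partial_tG&=-\delta^{-1}W_\tau+R_\tau-\delta W_t+\delta^2R_t,\\
(\nabla\theta_\delta\cdot\nabla)G&=\delta^{-1}W_\tau-(W_\tau\cdot\nabla)W+\delta(W_\tau\cdot\nabla)R .
\end{align*}
Call $Y_\delta$ the sum of these two lines. Then $Y_\delta=Y+O(\delta)$ and $G(t)=\id+O(\delta)$ in every $C^m(\R^3)$, uniformly in $t$. For small $\delta$, the map $G(t)$ is therefore a diffeomorphism of $\R^3$, and $G(t)^{-1}=\id+O(\delta)$ in the same sense. Moreover $G(0)=\id$. By the chain rule, $G(t)\circ\phi_t^{\nabla\theta_\delta}$ is the flow of the field $Y_\delta(t)\circ G(t)^{-1}=Y(t)+O(\delta)$. By \eqref{Stab} this flow converges to $\phi^Y_t$ in $C^k(\R^3)$, uniformly in $t$, since all the fields vanish outside a fixed ball. Composing with $G(t)^{-1}$ gives the result.
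\end{proof}

\begin{proof}[Proof of Proposition \ref{ProPot}]
Let $L\subset U$ be a compact neighborhood of $K$ and let $\kappa>0$. For $s\in[0,1]$, the set $\phi^X_s(U)$ is nonseparating, since $\phi_s^X$ is a diffeomorphism of $\Omega$. Lemma \ref{LemBrackets} gives a finite sum $Y^s$ of brackets such that
\[
\|Y^s-X(t)\|_{C^k(\phi^X_t(L))}<\kappa
\]
for $t=s$. By continuity, this holds for all $t$ in an open neighborhood $I_s$ of $s$ in $[0,1]$. We take $Y^0=Y^1=0$, and $I_s\subset(0,1)$ when $0<s<1$. Choose a finite subcover of $[0,1]$ and smooth functions $\chi_s$, compactly supported in the corresponding $I_s$, with $\sum\chi_s^2=1$. The field $Y:=\sum\chi_s^2\,Y^s$ has the form \eqref{DefY}, and
\[
\|Y(t)-X(t)\|_{C^k(\phi^X_t(L))}<\kappa\quad\text{for all }t\in[0,1].
\]
By \eqref{Stab}, we have $\sup_t\|\phi^Y_t-\phi^X_t\|_{C^k(K)}<\eta/2$ if $\kappa$ is small. With this $Y$ fixed, we apply Lemma \ref{LemAverage} and take $\theta=\theta_\delta$ with $\delta$ small.
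\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Sec:Proof}

We fix an admissible potential $\theta$, to be chosen in the last step. For small $T$, we construct on the time interval $[0,1]$ a solution which starts from $Tu_0$ and stays close to $\nabla\theta$. Rescaling time will then give the theorem. The constants $C$ below may depend on $\Omega$, $k$, $\alpha$, $\theta$ and $u_0$, but not on $T$.

\subsection{Preliminaries}
Let $P$ be the Leray projector, that is, the orthogonal projector of $L^2(\Omega;\R^3)$ whose kernel is $\nabla H^1(\Omega)$. Its range consists of the solenoidal fields tangent to $\partial\Omega$. Fix a ball $B\supset\overline\Omega$. We use three standard linear facts.
\begin{itemize}
\item[(a)] There is a linear operator $E$ extending functions on $\overline\Omega$ to functions on $\R^3$ supported in $B$, which is bounded both in $L^2$ and in $C^{k,\alpha}$. The usual higher order reflection \cite[Lemma 6.37]{GT} has these properties.
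\item[(b)] $P$ is bounded on $C^{j,\alpha}(\overline\Omega;\R^3)$ for each $j\geq0$. This is the Schauder estimate for the Neumann problem $\Delta q=\dv V$, $\partial_nq=V\cdot n$, taken in the weak form when $j=0$; see \cite{ADN} or \cite[Chapter 3]{Troianiello}.
\item[(c)] If $\zeta\in C^{k-1,\alpha}(\R^3)$ is supported in $B$, its Newtonian potential $\mathcal N\zeta:=\frac1{4\pi|x|}*\zeta$ satisfies $\|\mathcal N\zeta\|_{k+1,\alpha}\leq C\|\zeta\|_{C^{k-1,\alpha}(\R^3)}$; see \cite[Chapter 4]{GT}.
\end{itemize}

For functions $f,g$ of class $C^1$ up to the boundary, we have
\begin{equation}\label{Swap}
P(f\nabla g)=-P(g\nabla f),
\end{equation}
because $P\nabla(fg)=0$. If $f$ and $g$ are $C^1$ in $(t,x)$, we also have
\begin{equation}\label{Ident}
\curl(f\nabla g)=\nabla f\wedge\nabla g,\qquad
\partial_tP(f\nabla g)=P(\partial_tf\,\nabla g-\partial_tg\,\nabla f)
\end{equation}
in the sense of distributions. For smooth functions this follows from Leibniz' rule and \eqref{Swap}, and both identities pass to $C^1$ limits. The next lemma shows that $P(f\nabla g)$ is as regular as $f$ and $g$.

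\begin{lemma}\label{LemBilinear}
For $f,g\in C^{k,\alpha}(\overline\Omega)$, one has $\|P(f\nabla g)\|_{k,\alpha}\leq C\|f\|_{k,\alpha}\|g\|_{k,\alpha}$.
\end{lemma}

\begin{proof}
Extend $f$ and $g$ by $E$, and set $\zeta:=\nabla f\wedge\nabla g$ and $V:=\curl\mathcal N\zeta$. By (c), $\|V\|_{k,\alpha}\leq C\|f\|_{k,\alpha}\|g\|_{k,\alpha}$. Since $\zeta=\curl(f\nabla g)$ is solenoidal, $\curl V=\zeta$ in $\R^3$. The continuous field $V-f\nabla g$ is thus a gradient in $\R^3$. Hence $P(f\nabla g)=PV$, and (b) applies.
\end{proof}

\subsection{An operator given by Weber's formula}
Consider the set
\[
\cB:=\Big\{w\in C([0,1];L^2(\Omega;\R^3))\ :\ \sup_t\|w(t)\|_{k,\alpha}\leq1\Big\}
\]
with the distance $\sup_t\|w(t)-w'(t)\|_{L^2(\Omega)}$. By Ascoli's theorem, $\cB$ is complete and its elements are continuous in time with values in $C^k(\overline\Omega)$.

To $w\in\cB$ we associate a field on $[0,1]\times\R^3$ and the inverse of its flow:
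\[
v:=\nabla\theta+Ew,\qquad A(t,\cdot):=(\phi_t^v)^{-1}.
\]
The field $v$ belongs to $C([0,1];C^k(\R^3))$, vanishes outside a fixed ball, and is bounded in $C^{k,\alpha}(\R^3)$ independently of $t$ and $w$. By the usual differentiability of flows and Gronwall's lemma, $A$ is $C^1$ in $(t,x)$, equals $x$ outside that ball, and satisfies
\begin{equation}\label{EqA}
\partial_tA+(v\cdot\nabla)A=0,\qquad A(0)=\id,\qquad \sup_t\|A(t)-\id\|_{C^{k,\alpha}(\R^3)}\leq C,
\end{equation}
with $C$ independent of $w$. The field $b:=(Eu_0)\circ A$ is also $C^1$ and solves the same transport equation. Since $k\geq1$, it satisfies $\sup_t\|b(t)\|_{k,\alpha}\leq C$. We define
\begin{equation}\label{DefF}
F(w):=T\big(u_0+P(m-u_0)\big),\qquad\text{where } m:=\sum_{i=1}^3b_i\nabla A_i .
\end{equation}

\subsection{Existence of a fixed point}

\begin{proposition}\label{ProFix}
For small $T>0$, the map $F$ has a fixed point $w\in\cB$, and $\sup_t\|w(t)\|_{k,\alpha}\leq CT$.
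\end{proposition}

\begin{proof}
The field $m$ is continuous in $(t,x)$, so $F(w)$ is continuous in time with values in $L^2$. By Lemma \ref{LemBilinear} and (b), $\sup_t\|F(w)(t)\|_{k,\alpha}\leq CT$. Hence $F(\cB)\subset\cB$ for small $T$, and it suffices to prove that $F$ is a contraction.

Let $w,w'\in\cB$, and mark with a prime the objects associated with $w'$. The compactly supported difference $D:=A-A'$ solves
\[
\partial_tD+(v\cdot\nabla)D=\big(E(w'-w)\cdot\nabla\big)A',\qquad D(0)=0 .
\]
Multiply by $D$ and integrate over $\R^3$. Since $\dv v$ and $\nabla A'$ are bounded, (a) and Gronwall's lemma give
\[
\sup_t\|D(t)\|_{L^2(\R^3)}\leq C\sup_t\|w(t)-w'(t)\|_{L^2(\Omega)} .
\]
On the other hand, $|b-b'|\leq C|D|$, and \eqref{Swap} yields
\[
P(m-m')=P\sum_{i=1}^3\big((b_i-b_i')\nabla A_i-D_i\nabla b_i'\big).
\]
Therefore $\sup_t\|F(w)-F(w')\|_{L^2(\Omega)}\leq CT\sup_t\|w-w'\|_{L^2(\Omega)}$, which proves the claim for small $T$.
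\end{proof}

\subsection{From the fixed point to the theorem}
Let $w$ be this fixed point, and let $v$, $A$, $b$, $m$ be associated with it.

\medskip\noindent
{\bf 1.} \emph{The field $v$ solves the Euler system in $(0,1)\times\Omega$.}
In $\overline\Omega$ we have
\[
v=\nabla\theta+Tu_0+TP(m-u_0).
\]
Hence $\dv v=0$ in $\Omega$ and $v\cdot n=0$ on $\partial\Omega\setminus\Gamma$. Also $v(0)=Tu_0$, because $\theta(0)=0$ and $m(0)=u_0$. Since $v-Tm$ is a gradient in $\Omega$, the first identity in \eqref{Ident} gives
\[
\omega:=\curl v=T\sum_{i=1}^3\nabla b_i\wedge\nabla A_i .
\]
The second one, together with the transport equations for $A$ and $b$, gives
\[
\partial_tw=-TP\sum_{i=1}^3\big((v\cdot\nabla b_i)\nabla A_i-(v\cdot\nabla A_i)\nabla b_i\big)=-P(\omega\wedge v).
\]
Write $\omega\wedge v-P(\omega\wedge v)=\nabla q$ with $\int_\Omega q=0$. By (b) with $j=k-1$, the function $q(t)$ is bounded in $C^{k,\alpha}(\overline\Omega)$ uniformly in $t$. Using $(v\cdot\nabla)v=\omega\wedge v+\nabla|v|^2/2$, we obtain
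\[
\partial_tv+(v\cdot\nabla)v+\nabla\pi=0,\qquad
\pi:=-\partial_t\theta-\tfrac12|v|^2-q\in L^\infty(0,1;C^{k,\alpha}(\overline\Omega)).
\]

\medskip\noindent
{\bf 2.} \emph{Rescaling.}
It follows that
\[
u(t,x):=T^{-1}v(t/T,x),\qquad p(t,x):=T^{-2}\pi(t/T,x)
\]
solve \eqref{Euler} with the initial datum $u_0$ and have the required regularity. Moreover $\phi^u_{Tt}=\phi^v_t$ for $t\in[0,1]$. By Proposition \ref{ProFix} and (a), $\sup_t\|v(t)-\nabla\theta(t)\|_{C^k(\R^3)}\leq CT$. So \eqref{Stab} shows that, for every compact set $K$,
\begin{equation}\label{Limit}
\sup_{t\in[0,1]}\|\phi^u_{Tt}-\phi_t^{\nabla\theta}\|_{C^k(K)}\to0\quad\text{as }T\to0^+ .
\end{equation}

\medskip\noindent
{\bf 3.} \emph{Choice of $\theta$.}
Let $X$ be given by Lemma \ref{LemX}. Then $e_1:=\phi_1^X\circ e_0$ parameterizes $\gamma_1$. Let $K:=\gamma_0\cup\intj(\gamma_0)\subset\Omega$, and let $U$ be the union of $K$ and of a thin open tubular neighborhood of $\gamma_0$. The set $U$ is nonseparating. Indeed, as $\Omega$ is connected, every component of $\Omega\setminus\overline U$ accumulates at the sphere $\partial U$. It therefore meets a thin outer collar of $\partial U$, and this collar is connected.

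Given $\eta>0$, take $\theta$ from Proposition \ref{ProPot}. By \eqref{Limit}, for all sufficiently small $T$,
\begin{equation}\label{Tracking}
\sup_{t\in[0,1]}\|\phi^u_{Tt}-\phi_t^X\|_{C^k(K)}<2\eta .
\end{equation}
Choose $2\eta$ smaller than the distance from the compact set $\bigcup_t\phi_t^X(K)$ to $\R^3\setminus\Omega$. The trajectories of $u$ issued from $K$ then remain in $\Omega$, and in particular do not depend on the extension of $u$. Finally, the chain rule gives $\|\phi^u_T\circ e_0-e_1\|_{C^k(\S^2)}\leq C_0\eta$, where $C_0$ depends only on $e_0$ and $k$. Taking also $\eta<\eps/C_0$, we obtain \eqref{Goal}, and Theorem \ref{Main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

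\bibitem{Calderon} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{Constantin} P. Constantin, An Eulerian--Lagrangian approach for incompressible fluids: local theory, \emph{J. Amer. Math. Soc.} 14 (2001), 263--278.

\bibitem{Coron} J.-M. Coron, On the controllability of 2-D incompressible perfect fluids, \emph{J. Math. Pures Appl.} 75 (1996), 155--188.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Glass} O. Glass, Exact boundary controllability of 3-D Euler equation, \emph{ESAIM Control Optim. Calc. Var.} 5 (2000), 1--44.

\bibitem{GH2} O. Glass, T. Horsin, Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches, \emph{J. Math. Pures Appl.} 93 (2010), 61--90.

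\bibitem{GH3} O. Glass, T. Horsin, Prescribing the motion of a set of particles in a three-dimensional perfect fluid, \emph{SIAM J. Control Optim.} 50 (2012), 2726--2742; arXiv:1108.5019.

\bibitem{Hatcher} A. Hatcher, \emph{Notes on Basic 3-Manifold Topology}, lecture notes, Cornell University.

\bibitem{HLS} M. Higaki, J. Liao, F. Sueur, Lagrangian controllability in perforated domains, arXiv:2509.14913 (2025).

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{HK} T. Horsin, O. Kavian, Lagrangian controllability of inviscid incompressible fluids: a constructive approach, \emph{ESAIM Control Optim. Calc. Var.} 23 (2017), 1179--1200; arXiv:1602.03041.

\bibitem{HLZ} F. Huang, Z. Liu, Y. Zhuo, Global controllability of the Navier--Stokes equations with no-slip walls, arXiv:2612.21185 (2026).

\bibitem{Krygin} A. B. Krygin, Continuation of diffeomorphisms retaining volume, \emph{Funct. Anal. Appl.} 5 (1971), 147--150.

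\bibitem{KJ} J. Kurzweil, J. Jarn\'{\i}k, Limit processes in ordinary differential equations, \emph{Z. Angew. Math. Phys.} 38 (1987), 241--256.

\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, \emph{Comm. Pure Appl. Math.} 9 (1956), 747--766.

\bibitem{LLWZ} J. Liao, Q. L\"u, Y. Wang, P. Zhang, Small time global controllability of Navier--Stokes equations, arXiv:2612.24492 (2026).

\bibitem{Malgrange} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, \emph{Ann. Inst. Fourier} 6 (1956), 271--355.

\bibitem{Moser} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem{PR} B. C. Pooley, J. C. Robinson, An Eulerian--Lagrangian form for the Euler equations in Sobolev spaces, \emph{J. Math. Fluid Mech.} 18 (2016), 783--794; arXiv:1403.7071.

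\bibitem{Troianiello} G. M. Troianiello, \emph{Elliptic Differential Equations and Obstacle Problems}, Plenum Press, 1987.

\end{thebibliography}
\end{document}
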